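\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\begin{document}
\title{Six-Vertex Paths and Antichains of $P_7$-Free Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Korpelainen and Lozin that
$(P_7,Sun_4)$-free bipartite graphs are not well-quasi-ordered (wqo) by induced subgraphs.
Like the original, it applies even to $(2P_3,Sun_4)$-free bipartite graphs.
The case analysis of embeddings is replaced by one observation: in the graph encoding
a permutation, the inversions are exactly the pairs of end edges of induced six-vertex paths.
\end{abstract}

\section{Introduction}
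A set of graphs is an {\it antichain} if none of its members is isomorphic to an induced subgraph of another.
A class of finite graphs is {\it well-quasi-ordered} by induced subgraphs when all antichains in it are finite.
A standard infinite antichain consists of the trees $H_1,H_2,\ldots$, where $H_n$ is
a path with $n$ edges together with two new leaves at each of its ends (Figure~\ref{fig:H}).

\begin{figure}[ht]
\begin{center}
\begin{picture}(230,65)
\put(10,55){\circle*{4}}
\put(10,25){\circle*{4}}
\put(40,40){\circle*{4}}
\put(70,40){\circle*{4}}
\put(140,40){\circle*{4}}
\put(170,55){\circle*{4}}
\put(170,25){\circle*{4}}
\put(40,40){\line(-2,1){30}}
\put(40,40){\line(-2,-1){30}}
\put(40,40){\line(1,0){48}}
\put(105,40){\makebox(0,0){$\cdots$}}
\put(122,40){\line(1,0){18}}
\put(140,40){\line(2,1){30}}
\put(140,40){\line(2,-1){30}}
\put(10,8){\makebox(0,0){\scriptsize $0$}}
\put(40,8){\makebox(0,0){\scriptsize $1$}}
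\put(70,8){\makebox(0,0){\scriptsize $2$}}
\put(140,8){\makebox(0,0){\scriptsize $n+1$}}
\put(172,8){\makebox(0,0){\scriptsize $n+2$}}
\end{picture}
\begin{picture}(90,65)
\multiput(0,25)(30,0){4}{\circle*{4}}
\multiput(0,55)(30,0){4}{\circle*{4}}
\put(0,25){\line(1,0){90}}
\put(0,55){\line(1,0){90}}
\put(30,25){\line(0,1){30}}
\put(60,25){\line(0,1){30}}
\end{picture}
\end{center}
\caption{The tree $H_n$ with its levels (left) and the graph $Sun_4$ (right)}
\label{fig:H}
\end{figure}

Forbidding an induced path leaves only finitely many of these trees, but other infinite antichains may survive.
Ding \cite{Ding92} found one among $P_8$-free bipartite graphs and asked whether $P_7$-free bipartite graphs are wqo.
Korpelainen and Lozin \cite[Section 2.1]{KL} proved that they are not, even if the graph $Sun_4$ of
Figure~\ref{fig:H} is forbidden as well. Modifying a construction of Ding (see \cite[Section 2]{ABKLV}),
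they encoded a permutation $\pi$ by a graph $T_\pi$ made of four independent sets. They then chose an antichain of
permutations and showed, through a series of claims, that an embedding between two of the resulting graphs must
respect the four sets, up to symmetry. Later, Alecu, Atminas, Lozin and Malyshev \cite[Section 3]{AALM}
described the same graphs as chain graphs with an added matching. They proved that a color-preserving embedding
forces containment of the permutations, under a mild condition on the smaller one.
Their proof also proceeds by determining where the vertices can be mapped.

In this paper we keep the encoding of \cite{KL} and dispense with the analysis of embeddings.
We show that the permutation graph can be read off from the induced copies of $P_6$ (Lemma~\ref{lem:P6}).
Every embedding preserves these copies, so the theorem reduces to the fact that no tree $H_m$ is a subgraph
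of another tree $H_n$. Neither the containment order on permutations nor an antichain in that order is needed.

Lemma~\ref{lem:P6} is the new step. The general idea of passing to an auxiliary graph
which every embedding must respect is known. It is applied to biconvex graphs in \cite[Section 2.2]{KL},
where the auxiliary graph records incomparable neighborhoods, and copies of $2K_2$ play a similar role for
bichain graphs in \cite{ABLS}. It is also well known that the trees $H_n$ are permutation graphs
(see e.g.\ \cite[Section 3.3]{KL}); our coordinates for them describe the usual increasing oscillation
with its ends doubled. Everything we use is proved below.

Our graphs are finite and simple, and $N(v)$ is the set of neighbors of a vertex $v$.
We write $P_k$ for the path on $k$ vertices and $2F$ for two disjoint copies of a graph $F$ with no edges between them.
A graph is {\it $F$-free} if none of its induced subgraphs is isomorphic to $F$.
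The {\it end edges} of a path are its first and last edges. Two edges are {\it separated}
if they are disjoint and no edge joins them, i.e., if they induce a $2K_2$.

\section{The class of $(2P_3,Sun_4)$-free bipartite graphs is not WQO}
In place of a permutation, it is convenient to take a finite family $Q=((x_i,y_i))_{i\in I}$ of points
in the plane, with repetitions allowed. A pair $\{i,j\}$ is an {\it inversion} of $Q$ if
$$
(x_i-x_j)(y_i-y_j)<0.
$$

\begin{dfn}
The graph $T_Q$ has four vertices $a_i,b_i,c_i,d_i$ for each $i\in I$. The vertices of these four kinds form the sets
$A,B,C,D$, respectively. For $i,j\in I$, not necessarily distinct, the edges are
\begin{itemize}
\item $e_i:=a_ib_i$,
\item $c_id_j$,
\item $a_id_j$ whenever $x_j\le x_i$,
\item $b_ic_j$ whenever $y_j\le y_i$.
\end{itemize}
We denote the matching $\{e_i : i\in I\}$ by $M$.
\end{dfn}

For the points $(i,\pi(i))$, this is the graph $T_\pi$ of \cite{KL}, up to the names of the vertices.
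Note that $T_Q$ is bipartite, with parts $A\cup C$ and $B\cup D$, and that the only edges inside $A\cup B$
are those of $M$.

\begin{claim}\label{cl:M}
Of any two separated edges of $T_Q$, at least one belongs to $M$.
\end{claim}

\begin{proof}
Otherwise, we can write the two edges as $uu'$ and $vv'$ with $u,v\in C\cup D$. Being nonadjacent, $u$ and $v$
lie both in $C$ or both in $D$. By the definition of $T_Q$, one of the sets $N(u)$, $N(v)$ then contains the other.
But $u'\in N(u)\setminus N(v)$ and $v'\in N(v)\setminus N(u)$.
\end{proof}

\begin{lem}\label{lem:free}
The graph $T_Q$ is $(2P_3,Sun_4)$-free.
\end{lem}

\begin{proof}
Since $M$ is a matching, each component of an induced $2P_3$ would have an edge outside $M$,
contrary to Claim~\ref{cl:M}.

In an induced $Sun_4$, opposite pendant edges are separated, so $M$ would contain an edge from each
of the two opposite pairs. These two edges are joined by an edge of the 4-cycle, which is impossible
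for two edges of $M$.
\end{proof}

We now recover the inversions of $Q$ from the graph $T_Q$.

\begin{lem}\label{lem:P6}
Two edges of $T_Q$ are the end edges of an induced $P_6$ if and only if they are $e_i$ and $e_j$
for some inversion $\{i,j\}$ of $Q$.
\end{lem}

\begin{proof}
Let $(v_1,\ldots,v_6)$ be an induced path. The edge $v_1v_2$ is separated from both $v_4v_5$ and $v_5v_6$,
and these cannot both lie in the matching $M$. Hence $v_1v_2\in M$ by Claim~\ref{cl:M}.
The only neighbor of $v_2$ in $A\cup B$ is then $v_1$, so $v_3\in C\cup D$.
Symmetrically, $v_5v_6\in M$ and $v_4\in C\cup D$. Up to reversal, the path therefore has the form
$$
(b_i,\ a_i,\ d_r,\ c_s,\ b_j,\ a_j).
$$
As $d_r$ is adjacent to $a_i$ but not to $a_j$, we have $x_j<x_r\le x_i$.
As $c_s$ is adjacent to $b_j$ but not to $b_i$, we have $y_i<y_s\le y_j$.
Thus $\{i,j\}$ is an inversion.

Conversely, let $\{i,j\}$ be an inversion, say with $x_j<x_i$ and $y_i<y_j$.
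Then $(b_i,a_i,d_i,c_j,b_j,a_j)$ is a path. The only chords allowed by the bipartition are
$a_ib_j$, $a_jb_i$, $a_jd_i$ and $b_ic_j$, and none of them is an edge of $T_Q$.
\end{proof}

It remains to choose the points. For $n\ge 1$, give each vertex $i$ of $H_n$ a level $h_i$ as in
Figure~\ref{fig:H}: the vertices of the central path receive $1,\ldots,n+1$ in order, the two leaves
at its first vertex receive $0$, and the two leaves at its last vertex receive $n+2$.
Two vertices are adjacent precisely when their levels differ by 1.
Let $Q_n$ be the family of points
$$
(x_i,y_i):=\bigl(h_i+(-1)^{h_i},\ h_i-(-1)^{h_i}\bigr),\qquad i\in V(H_n).
$$

\begin{claim}\label{cl:H}
The inversions of $Q_n$ are exactly the edges of $H_n$.
\end{claim}

\begin{proof}
Put $k=h_i-h_j$. The product $(x_i-x_j)(y_i-y_j)$ equals $k^2$ if $k$ is even and $(k+2)(k-2)$ if $k$ is odd.
It is therefore negative if and only if $k=\pm1$.
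\end{proof}

\begin{lem}\label{lem:antichain}
If $T_{Q_m}$ is isomorphic to an induced subgraph of $T_{Q_n}$, then $m=n$.
\end{lem}

\begin{proof}
For a graph $G$, let $G^*$ be the graph whose vertices are the edges of $G$, two of them being adjacent
when they are the end edges of an induced $P_6$. If $F$ is an induced subgraph of $G$, then every induced path of $F$
is an induced path of $G$, so $F^*$ is a (not necessarily induced) subgraph of $G^*$.

By Lemma~\ref{lem:P6} and Claim~\ref{cl:H}, the graph $T_{Q_n}^*$ consists of a copy of $H_n$ and isolated vertices,
and likewise for $m$. Hence $H_n$ contains a copy of $H_m$ as a subgraph. The two vertices of degree 3 in this copy
must be the two vertices of degree 3 in $H_n$. The copy joins them by a path with $m$ edges, while the only path
between them in the tree $H_n$ has $n$ edges. So $m=n$.
\end{proof}

By Lemmas~\ref{lem:free} and~\ref{lem:antichain}, the graphs $T_{Q_1},T_{Q_2},\ldots$ form an infinite antichain
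of $(2P_3,Sun_4)$-free bipartite graphs. They are also $P_7$-free, because $P_7$ contains an induced $2P_3$.
This proves the theorem.

\begin{thm}[Korpelainen and Lozin \cite{KL}]
The induced subgraph relation is not a well-quasi-order on $(2P_3,Sun_4)$-free bipartite graphs.
Consequently, it is not a well-quasi-order on $(P_7,Sun_4)$-free bipartite graphs,
nor on $P_7$-free bipartite graphs.
\end{thm}

\end{document}
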